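\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\Id}{\mathrm{Id}}

\title{The exact rate of mixing for intermittent maps\\ with unbounded derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider any piecewise monotone interval map with $|T'|\ge1$ and $1/|T'|$ of bounded variation, and any mixing absolutely continuous invariant probability with positive Lyapunov exponent. We assume no Markov structure, no distortion bound and no local form at the neutral points or at the cusps. We show that the support of the measure contains only finitely many neutral orbits. Let $e_n$ be the probability of staying near them for $n$ steps. Whenever $e_n=O(e_{2n})$, the rate of mixing is exactly $e_n$, and we give the leading term of the correlations of H\"older observables with arbitrary support. If the density is bounded below, this asymptotic formula holds if and only if $e_n$ is subexponential. For Pikovsky's maps we also obtain an explicit bound, valid at all times, with the asymptotically best constant.
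\end{abstract}

\section{Introduction}

A typical orbit of the Pomeau--Manneville map $x\mapsto x+x^{1+\alpha}$ mod $1$, $0<\alpha<1$, alternates chaotic bursts with long laminar phases near the neutral fixed point. Its correlations decay like $n^{1-1/\alpha}$ \cite{Y,Sa,G1}. This is also the order of the probability of being in a laminar phase which lasts $n$ more steps.

Grossmann and Horner \cite{GH} and Pikovsky \cite{P} introduced maps whose orbits are sent back to the neutral point through a cusp, where the derivative is infinite. Pikovsky's map, with parameter $\gamma>1$, is the odd map of $[-1,1]$ whose inverse branch onto $[0,1]$ is
\begin{equation}\label{pik}
\Phi_\gamma(y)=\tfrac1{2\gamma}(1+y)^\gamma\quad(y\le0),\qquad
\Phi_\gamma(y)=y+\tfrac1{2\gamma}(1-y)^\gamma\quad(y\ge0).
\end{equation}
Cristadoro, Haydn, Marie and Vaienti \cite{CHMV} proved that its correlations are $O(n^{-1/(\gamma-1)})$ for H\"older observables, and that this order is exact for observables supported away from the neutral point. They obtained similar results for the Grossmann--Horner maps. Their proofs use a Markov partition, and a distortion bound derived from the power laws at the neutral point and at the cusp.

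These results have been extended in several ways. Coates, Luzzatto and Muhammad \cite{CLM} treat two full branches with general exponents, including critical points, and Mubarak and Schindler \cite{MS} allow regularly varying tails. Bose and Murray \cite{BM} study a related class of Lebesgue preserving maps, and \cite{MR,KL} deal with time dependent compositions. For non-Markov maps with neutral fixed points, Melbourne and Terhesiu \cite{MT} prove upper bounds, and Hu and Vaienti \cite{HV} prove lower bounds for observables supported away from these points. Bruin and Terhesiu \cite{BT} allow observables which vanish there fast enough. Rates other than powers appear in \cite{Ho,G2,MT}. As far as we know, the available sharp results for interval maps all prescribe the neutral points, and they assume regularity of the branches leading to them or a tail bound on certain operator norms.

In this paper we remove these assumptions. Let $X$ be a compact interval with Lebesgue measure $m$; a circle may be cut at a point. Our standing hypotheses are the following.
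\begin{itemize}
\item[(H1)] There is a finite or countable family $\mathcal Z$ of disjoint open intervals, covering $X$ mod $0$, on each of which $T:X\to X$ is strictly monotone and absolutely continuous.
\item[(H2)] The function $g=1/|T'|$ satisfies $g\le1$, and the total variations of the functions $g1_Z$, $Z\in\mathcal Z$, have a finite sum.
\item[(H3)] $\mu=h\,m$ is a mixing invariant probability, and $\chi=\int\log|T'|\,d\mu\in(0,\infty]$.
\end{itemize}
Thus we work in Rychlik's class \cite{R}, with $|T'|\ge1$ in place of uniform expansion. We write $\bar\varphi=\varphi-\int\varphi\,d\mu$ and
$$
\Cor_n(\varphi,\psi)=\int\bar\varphi\cdot\bar\psi\circ T^n\,d\mu .
$$

In Section 2 we prove that the support of $\mu$ contains only finitely many neutral orbits, and we find a substitute for bounded distortion. Let $e_n$ be the measure of the set of points which stay near these orbits up to time $n$. The main result, Proposition \ref{main} in Section 3, says that
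$$
\text{correlations are }O(w_n)\quad\Longleftrightarrow\quad e_n=O(w_n)
$$
for every sequence $w_n\downarrow0$ with $w_n=O(w_{2n})$, and it computes the correlations up to $o(w_n)$. It needs nothing beyond (H1)--(H3), and covers all polynomial and logarithmic rates.

One would like the rate to be $e_n$ in all cases. In Section 4 we show that this is false. We also show that, when the density is bounded below, the exact condition for the asymptotic formula is that $e_n$ be subexponential. For densities which are not bounded below we do not treat rates faster than polynomial. In Section 5 we return to the two families of \cite{CHMV}. For Pikovsky's map we prove in particular that
\begin{equation}\label{explicit}
|\Cor_n(\varphi,\psi)|\le\Big(1+\frac{\gamma-1}{2\gamma}\,n\Big)^{-\frac1{\gamma-1}}\var(\varphi)\,\|\psi\|_\infty\qquad\text{for all }n\ge0,\ \gamma>1,
\end{equation}
where $\var$ is the variation on $(-1,1)$, and that this bound is asymptotically attained.

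The framework of the proofs is the operator renewal theory of Sarig and Gou\"ezel \cite{Sa,G1,G2}. We also use Rychlik's variation estimates, and the idea of truncating the return time, as in \cite{MT}. Subexponential tails are classical in scalar renewal theory \cite{Gr,FKZ}.

\section{Distortion}

{\em Notations.} Suprema, infima and variations are essential ones, and sets are taken mod $0$ where this is harmless. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. The transfer operator of $T$ with respect to $m$ is $L$, and $g_n=1/|DT^n|$. For a set $B$ we put $h_B=h1_B$.

For $1\le p<\infty$, let $\var_p(f;J)$ be the $p$-variation of $f$ on an open interval $J$. Put $V_p(f)=\var_p(f;\mathbb R)$, where $f$ is extended by zero outside $X$. This is a complete norm, invariant under monotone changes of variable, whose closed balls are compact in $L^1(m)$. We have
$$
\|f\|_\infty\le V_p(f)\le V_1(f),\qquad V_p(uv)\le\|u\|_\infty V_p(v)+\|v\|_\infty V_p(u),\qquad V_1(f1_J)\le V_1(f),
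$$
and $\sum_J\var_p(f;J)^p\le V_p(f)^p$ for disjoint intervals $J$. A $\nu$-H\"older function has $V_{1/\nu}<\infty$.

\medskip
{\em Neutral orbits.} A {\em side} is a symbol $\xi=x^+$ or $x^-$; its neighborhoods are the intervals $(x,x+\epsilon)$, respectively $(x-\epsilon,x)$, in $X$. By (H2) and induction $V_1(g_n)<\infty$, so the one-sided limits $g_n(\xi)$ exist. Let $K$ be the set of {\em neutral} sides: those with $g_n(\xi)=1$ for all $n$, and whose neighborhoods all have positive $\mu$-measure.

The family $\mathcal Z_0=\{Z:\sup_Zg\ge1/2\}$ is finite. A neutral side $\xi$ has a neighborhood inside one of its elements. Hence the side $T\xi$ is defined, and it is again neutral. The next argument is in the spirit of Denjoy's theorem.

\begin{lemma}\label{finite}
The set $K$ is finite.
\end{lemma}

\begin{proof}
Let $E$ be the set of points having a neutral side. If points of $E$ accumulate at $x$ from one side, that side is neutral, so $E$ is closed. We have $|DT^n|=1$ for all $n$ a.e.\ on $E$, whereas $|DT^n|\to\infty$ $\mu$-a.e.\ by (H3). Thus $\mu(E)=0$.

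Suppose that $E$ is infinite, and call the components of $X\setminus E$ gaps. Near a side where $E$ accumulates there are arbitrarily short gaps of positive $\mu$-measure. For a gap $G$ put $\delta(G)=\sup_G(1-g)$. Since $G$ has an endpoint in $E$, $\delta(G)$ is at most the variation of $g$ on $\overline G$, the jumps at the endpoints included. Therefore $\sum_G\delta(G)\le2V_1(g)$.

Call $G=(a,b)$ good if $a,b\in E$, $\delta(G)\le1/2$, and $[a,b]$ lies in an element of $\mathcal Z_0$. A gap with $\delta(G)\le1/2$ is good unless its closure contains an endpoint of $X$ or of an element of $\mathcal Z_0$. So only finitely many gaps are bad. If $G$ is good, then $TG$ is an interval with endpoints in $E$, and $|TG|\le e^{2\delta(G)}|G|$. Draw an arrow from each good gap $G$ to every gap contained in $TG$.

A gap which can be reached from $G_0$ can be reached by a path without repetitions. Its length is therefore at most $e^{4V_1(g)}|G_0|$. Fix a gap $G_*$ with $\mu(G_*)>0$. Choose $G_0$ with $\mu(G_0)>0$ so short that this bound is smaller than the lengths of $G_*$ and of all bad gaps. The union $W$ of $G_0$ and the gaps reachable from it satisfies $TW\subset W\cup E$ and $0<\mu(W)<1$. This contradicts ergodicity.
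\end{proof}

For $\xi\in K$ let $U_\xi$ be its neighborhood of length $\epsilon$, and put $U=\bigcup_\xi U_\xi$. We fix $\epsilon$ so small that the neighborhoods of length $2\epsilon$ are disjoint, each $U_\xi$ lies in an element of $\mathcal Z$, $g\ge1/2$ on $U$, and $\mu(U)<1$. Then $TU_\xi\cap U=U_{T\xi}$. Define
$$
\Lambda_n=\{x:\ x,Tx,\dots,T^nx\in U\},\qquad e_n=\mu(\Lambda_n),\qquad r_n=e_{n-1}-e_n\quad(e_{-1}=1).
$$
The set $\Lambda_n\cap U_\xi$ is a neighborhood of $\xi$, mapped monotonically by $T^n$ onto $U_{T^n\xi}$. By ergodicity it shrinks to $\xi$. In particular, the sequence $e'_n$ given by a smaller $\epsilon$ satisfies $e_{n+k}\le e'_n\le e_n$ for some fixed $k$.

For $n\ge1$ consider the intervals $J_{\xi,n}=U_\xi\cap\Lambda_{n-1}\setminus\Lambda_n$. Put $\ell_n=\max_\xi|J_{\xi,n}|$ (zero if $K$ is empty) and $\ell_0=|X|$. These intervals are disjoint and $TJ_{\xi,n+1}=J_{T\xi,n}$. So $\ell_n$ is summable and non-increasing, which gives $\ell_n=o(1/n)$.

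\medskip
{\em The induced map.} A side pointing into $X\setminus U$ has a neighborhood which is $\mu$-null, or on which $\sup g_n<1$ for some $n$. By compactness there are a finite union of intervals $Y\subset X\setminus U$ and an integer $j_0$ such that
\begin{equation}\label{exp}
\mu(U\cup Y)=1,\qquad \sup_Yg_{j_0}<1 .
\end{equation}
On $Y$ put $\tau(x)=\min\{n\ge1:T^nx\notin U\}$ and $F=T^\tau$. This is $\mu$-a.e.\ the first return map to $Y$. Hence $r_n=\mu(Y\cap\{\tau>n\})$ is non-increasing, and $r_n=o(1/n)$.

Cut $\mathcal Z$ at the endpoints of $Y$. The branches of $F$ are the intervals $I=Z\cap T^{-1}J$, where $Z\subset Y$ and $J$ is some $J_{\xi,n}$ (then $\tau=n+1$) or a component of $X\setminus U$ (then $\tau=1$). Write $R_If=L^{\tau(I)}(f1_I)$. The distortion of $F$ may be infinite on every branch. The following estimate replaces it.

\begin{proposition}[Distortion on average]\label{dist}
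For every integer $t\ge0$ and every $f$ of bounded variation,
$$
\sum_{\tau(I)>t}V_1(R_If)\le C\int_{Y\cap\{\tau>t\}}|f|\,dm+C\ell_tV_1(f).
$$
\end{proposition}

\begin{proof}
Let $J=J_{\xi,n}$ have positive length. The intervals $T^iJ$, $0\le i<n$, are disjoint and lie in $U$. So $\log g_n$ has variation at most $2V_1(g)$ on $J$. Moreover $T^nJ$ is one of the finitely many intervals $TU_\eta\setminus U_{T\eta}$. It follows that $V_1(g_n1_J)\le C|J|$. For $I=Z\cap T^{-1}J$ we get
$$
V_1(R_If)=V_1(fg_{n+1}1_I)\le C|J|\,V_1(fg1_I)\le C|J|\Big(\inf_I|fg|+\var_1(fg;I)\Big).
$$
If $TI=J$, then $|J|\inf_I|fg|\le\int_I|fg|\,|T'|\,dm=\int_I|f|\,dm$. Otherwise the interior of $J$ contains an endpoint of $TZ$. For a given $Z$ this happens for at most two $J$, and for these we use $\inf_I|fg|\le V_1(fg1_Z)$.

If $\tau(I)>t$, then $|J|\le\ell_t$. Summing over the disjoint intervals $I$ gives the result, because $\sum_ZV_1(fg1_Z)\le CV_1(f)$ by (H2). This last inequality also bounds the branches with $\tau=1$, which occur only for $t=0$.
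\end{proof}

For a word $\omega=I_0\cdots I_{j-1}$, whose letters are branches, put $R_\omega=R_{I_{j-1}}\cdots R_{I_0}$. The case $p=1$ of the next lemma is essentially due to Rychlik \cite{R}.

\begin{lemma}\label{LY}
Let $F$ be any map into $X$ which is strictly monotone and absolutely continuous on each of countably many disjoint intervals $I\subset X$, with branch transfer operators $R_I$. Put $G_j=1/|DF^j|$. Assume that $G_1\le1$, that $\sum_IV_1(G_11_I)<\infty$, and that $\sup G_j<1$ for some $j$. Then for every $p$
$$
\sum_{|\omega|=j}V_p(R_\omega f)\le C\theta^jV_p(f)+C\|f\|_1\qquad(j\ge1).
$$
\end{lemma}

\begin{proof}
The left side is at most $C^jV_p(f)$, and $\sum_{|\omega|=j}\|R_\omega f\|_1\le\|f\|_1$. By iteration it suffices to bound it by $\frac12V_p(f)+C\|f\|_1$ for one $j$. Note that $\eta_j=\sup G_j$ decays exponentially.

Cut the cylinders of length $j$ at finitely many points. Call the resulting intervals $J$, and put $c_J=V_1(G_j1_J)$, a summable family. Then
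$$
V_p(fG_j1_J)\le c_J\big(2\sup_J|f|+\var_p(f;J)\big).
$$
Take a finite subfamily carrying all but $1/8$ of $\sum c_J$. On it use $\sup_J|f|\le\var_p(f;J)+\|f\|_1/|J|$. With $1/p+1/q=1$, H\"older's inequality gives
$$
\sum_{|\omega|=j}V_p(R_\omega f)\le\big(3\|(c_J)\|_{\ell^q}+\tfrac14\big)V_p(f)+C_j\|f\|_1 .
$$
If $p=1$, we choose the cuts so that $c_J\le3\eta_j$ for all $J$, and take $j$ large. If $p>1$, we make no cuts. Then $\sum c_J$ is bounded uniformly in $j$ by the case $p=1$, while the product rule gives $c_J\le C\sum_{i<j}\eta_i\eta_{j-1-i}\to0$. Again $\|(c_J)\|_{\ell^q}\to0$.
\end{proof}

By (\ref{exp}) and Proposition \ref{dist}, the lemma applies to our map $F$. The operator $R=\sum_IR_I$ is a contraction of $L^1$ which fixes $h_Y$. If $f$ has bounded variation and $\|f-h_Y\|_1<\eta\le1$, then $\|R^jf-h_Y\|_1<\eta$, and $V_1(R^jf)\le C$ for large $j$, with $C$ independent of $\eta$. Hence $V_1(h_Y)<\infty$.

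\medskip
{\em Bases.} The density may vanish on a complicated subset of $Y$, so we induce once more. A {\em base} is a non-empty finite union of open intervals $B\subset X\setminus U$ with $\inf_Bh>0$. Since $V_1(h_Y)<\infty$, bases exist. They lie in $Y$ mod $0$, and $h_B$ and $1_B/h$ have bounded variation.

Let $\sigma(x)=\min\{n\ge0:T^nx\in B\}$, and let $\hat T=T^{\hat\tau}$ be the first return map to $B$. We recall Kac's formulas
\begin{equation}\label{kac}
h=\sum_{k\ge0}L^k(h_B1_{\{\hat\tau>k\}}),\qquad \hat r_k:=\mu(B\cap\{\hat\tau>k\})=\mu(\sigma=k),
\end{equation}
and put $\hat e_n=\mu(\sigma>n)=\sum_{k>n}\hat r_k$.

Cut $\mathcal Z$ also at the endpoints of $B$. Call a word {\em admissible} if its first letter lies in $B$ and the others do not. The branches $\hat I$ of $\hat T$ are obtained by intersecting the cylinder of an admissible word $\omega$ with the preimage under $F^{|\omega|}$ of a component of $B$. Put
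$$
s_n=\sum_{\hat\tau(\hat I)>n}V_1\big(1_{\hat I}/|\hat T'|\big).
$$

We call a positive sequence $w_n\downarrow0$ {\em doubling} if $w_n\le Cw_{2n}$. There is then $D\ge1$ such that
\begin{equation}\label{doub}
w_k\le C\Big(\frac{n+1}{k+1}\Big)^Dw_n\quad(0\le k\le n),\qquad\text{and in particular}\quad w_n\ge c(n+1)^{-D}.
\end{equation}

\begin{lemma}\label{base}
Let $B$ be a base.
\begin{enumerate}
\item[(i)] $s_0<\infty$ and $s_n=o(1/n)$.
\item[(ii)] If $w$ is doubling and $e_n=O(w_n)$, then $\hat e_n=O(w_n)$.
\item[(iii)] If $\inf_Xh>0$ and $B=X\setminus U$, then $s_n\le Cr_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (iii) we have $\hat T=F$ and $m(Y\cap\{\tau>n\})+\ell_n\le Cr_n$. So (iii) is Proposition \ref{dist} with $f=1_Y$.

For (i) and (ii), let $\sum'$ denote a sum over words with no letter in $B$. We claim that
\begin{equation}\label{hole}
{\sum_{|\omega|=j}}'\,V_1(R_\omega f)\le C\theta^jV_1(f)\qquad\text{if }f=0\text{ on }\{h=0\}.
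\end{equation}
The operators $R_I$ preserve this class of functions. Let $\epsilon_j$ be the Lebesgue measure of the set of $x\in Y$ with $h(x)>0$ and $F^ix\notin B$ for $0\le i<j$. By ergodicity $\epsilon_j\to0$, and $\sum'_{|\omega|=j}\|R_\omega f\|_1\le\epsilon_jV_1(f)$. Applying Lemma \ref{LY} twice, we bound the sum over words of length $2j$ by $C(\theta^j+\epsilon_j)V_1(f)$. This is at most $V_1(f)/2$ for large $j$, and iteration gives (\ref{hole}).

Put $u_\emptyset=h_B$, and $u_\omega=1_{Y\setminus B}R_\omega h_B$ for admissible $\omega$. Kac's formula for $F$ reads $\sum_\omega u_\omega=h_Y$. Also $R_{\omega I}h_B=R_Iu_\omega$ whenever $\omega I$ is admissible.

Fix $t\ge0$ and call a letter {\em long} if $\tau(I)>t$. Let $a_0=V_1(h_B)$. For $i\ge1$, let $a_i$ be the sum of $V_1(R_\omega h_B)$ over the admissible words which end with their $i$-th long letter. By (\ref{hole}), preceded by one step of Lemma \ref{LY} if $i=0$, the sum of $V_1(u_\omega)$ over the words with exactly $i$ long letters is at most $Ca_i$. Apply Proposition \ref{dist} to each of these $u_\omega$. Their sum is at most $h_Y$, so
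$$
a_{i+1}\le C(r_t+\ell_ta_i),\qquad\text{whence}\qquad a_i\le C_i(r_t+\ell_t^{\,i}),
$$
with constants independent of $t$. Let $\Sigma(t,j)$ be the sum of $V_1(R_\omega h_B)$ over the admissible words with at least $j$ long letters. In such a word at least $j-i$ letters follow the $i$-th long one. So (\ref{hole}) gives
\begin{equation}\label{Sig}
\Sigma(t,j)\le C_i\theta^j(r_t+\ell_t^{\,i})\qquad(1\le i\le j).
\end{equation}

If the return times of the letters of a word add up to more than $n$, then for some $j\ge1$ at least $j$ of them exceed $t_j=\lfloor n/2j^2\rfloor$. Otherwise the $j$-th largest would be at most $n/2j^2$ for every $j$. Taking $i=1$ in (\ref{Sig}) we obtain
$$
s_n\le C\sum_{j\ge1}\Sigma(t_j,j)\le C\sum_{j\ge1}\theta^j(r_{t_j}+\ell_{t_j}).
$$
Since $n+1\le2j^2(t_j+1)$ and $(t+1)(r_t+\ell_t)\to0$, dominated convergence proves (i).

For (ii) fix an integer $i\ge D+1$. The points of $B$ whose itinerary up to the first return has at least $j$ long letters have $\mu$-measure at most $C\theta^j(r_t+\ell_t^{\,i})$. For $j\ge i$ this follows from (\ref{Sig}). For $j<i$ it holds because that measure is at most $\sum_\omega\int_{\{\tau>t\}}u_\omega\,dm=r_t$. Hence $\hat r_n\le C\sum_j\theta^j(r_{t_j}+\ell_{t_j}^{\,i})$. Now $\sum_{k\ge t}(r_k+\ell_k^{\,i})\le Cw_t$, and each value of $t_j$ corresponds to $2j^2$ values of $n$. By (\ref{doub}),
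$$
\hat e_n\le C\sum_j\theta^jj^2w_{t_j}\le Cw_n\sum_j\theta^jj^{2+2D}.\qedhere
$$
\end{proof}

\section{Decay of correlations}

Fix $1\le p<\infty$. We measure the rate of mixing by
$$
\rho_n=\sup\{|\Cor_n(\varphi,\psi)|:\ V_p(\varphi)\le1,\ \|\psi\|_\infty\le1\}.
$$

\begin{proposition}[Main result]\label{main}
Assume (H1)--(H3). Then $\rho_n\ge c\,e_n$ for all $n$. If $w$ is doubling and $e_n=O(w_n)$, then $\rho_n=O(w_n)$. In that case, for every base $B$,
\begin{equation}\label{formula}
\Cor_n(\varphi,\psi)=\int_{\{\sigma>n\}}\bar\varphi\cdot\bar\psi\circ T^n\,d\mu+o(w_n),
\end{equation}
uniformly for $V_p(\varphi)\le1$ and $\|\psi\|_\infty\le1$. In particular, if $e$ is doubling, then $c\,e_n\le\rho_n\le Ce_n$.
\end{proposition}

We first set up the renewal equation. Let $\mathcal V$ be the space of complex functions vanishing off $B$, with norm $\|\cdot\|=V_p$. Define
$$
\hat R_kf=L^k(f1_{\{\hat\tau=k\}}),\qquad\hat R(z)=\sum_{k\ge1}z^k\hat R_k,\qquad Pf=\frac{\int f\,dm}{\mu(B)}\,h_B .
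$$
On $\mathcal V$ we have $\sum_{k>n}\|\hat R_k\|\le2s_n$. For a function $u$ on $X$, the densities at the first entrance to $B$ satisfy
\begin{equation}\label{entry}
\|L^k(uh1_{\{\sigma=k\}})\|\le Cs_kV_p(u).
\end{equation}
This is clear for $k=0$. For $k\ge1$, by (\ref{kac}), the function equals $\sum_{i\ge1}\hat R_{i+k}(h_B\cdot u\circ T^i)$, and $T^i$ is monotone on each branch with $\hat\tau=i+k$.

Let $A(z)=\sum_kz^kA_k$ be given by
$$
A(z)f=\sum_{k\ge0}z^kP(f1_{\{\hat\tau>k\}})+(\Id-P)(\Id-\hat R(z))f .
$$
Since $\inf_Bh>0$, we have $\|A_k\|\le C(\hat r_k+\|\hat R_k\|)$ for $k\ge1$. Since $P\hat R(z)f=P(z^{\hat\tau}f)$, we also have
\begin{equation}\label{factor}
\Id-\hat R(z)=\big((1-z)P+\Id-P\big)A(z).
\end{equation}
Let $\mathcal A$ be the Banach algebra of power series $\sum z^kQ_k$ of operators on $\mathcal V$, with norm $\sum\|Q_k\|$.

\begin{lemma}\label{wiener}
$A$ is invertible in $\mathcal A$.
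\end{lemma}

\begin{proof}
By the theorem of Bochner and Phillips \cite{BP}, an element of $\mathcal A$ is invertible if its value at every $|z|\le1$ is invertible. Lemma \ref{LY} applies to $\hat T$, by (\ref{exp}) and Lemma \ref{base}(i). It gives $\|\hat R(z)^jf\|\le C\theta^j\|f\|+C\|f\|_1$. As $\mathcal V$ embeds compactly in $L^1$, Hennion's theorem \cite{He} bounds the essential spectral radius of $\hat R(z)$ by $\theta$. So $\Id-\hat R(z)$ is Fredholm of index zero, and so is its finite rank perturbation $A(z)$. It remains to prove injectivity.

Let $A(z)f=0$ with $f\ne0$. By (\ref{factor}), $\hat R(z)f=f$, so $z\ne0$. The function $\tilde f=\sum_{k\ge0}z^kL^k(f1_{\{\hat\tau>k\}})$ equals $f$ on $B$, and satisfies $|\tilde f|\le Ch$ and $zL\tilde f=\tilde f$. By mixing, $z^{-n}\tilde f=L^n\tilde f$ converges weakly to a multiple of $h$. Hence $z=1$ and $f$ is a multiple of $h_B$. But $A(1)h_B=P(\hat\tau h_B)=h_B/\mu(B)\ne0$.
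\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We have $V_p(1_{\Lambda_n})\le2\#K$ and $\Cor_n(1_{\Lambda_n},1_U)=e_n(1-\mu(U))$. This is the lower bound.

Now let $e_n=O(w_n)$, so that $\hat e_n=O(w_n)$ by Lemma \ref{base}. Take $V_p(\varphi)\le1$ and $\|\psi\|_\infty\le1$; all estimates will be uniform in these functions. For large $n$ put
$$
M=\Big\lfloor\frac n{4D+1}\Big\rfloor,\qquad\lambda=\log\frac1{w_M},\qquad\zeta=\exp\frac\lambda{2DM}.
$$
By (\ref{doub}) we have $w_M=O(w_n)$, $\lambda=O(\log M)$ and $\zeta^M=w_M^{-1/(2D)}=O(\sqrt M)$. Also $\lambda\to\infty$, and $M\hat r_M\le2\hat e_{\lfloor M/2\rfloor}=O(w_n)$. With $k_0=\lfloor M/\lambda\rfloor$,
\begin{equation}\label{zeta}
\zeta^{k_0}\le2,\qquad\zeta^M(\hat e_{k_0}+s_{k_0})\le C\lambda^Dw_M^{1/2}+C\lambda M^{-1/2}\longrightarrow0 .
\end{equation}

{\em Step 1: a truncated renewal equation.} Choose the constant $\kappa=O(w_n)$ such that $f=(\bar\varphi-\kappa)h1_{\{\sigma<M\}}$ has integral zero, and put $f_k=L^k(f1_{\{\sigma=k\}})$. Let $\hat R^M(z)=\sum_kz^{\min(k,M)}\hat R_k$. Define $v_i\in\mathcal V$ by the identity of formal series
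$$
(\Id-\hat R^M(z))\sum_{i\ge0}z^iv_i=\sum_{k<M}z^kf_k ,
$$
and put $v_i=0$ for $i<0$. The factorization (\ref{factor}) holds for $\hat R^M$, with a polynomial $A^M$ of degree at most $M$ in place of $A$. Its coefficients are $A_k$ for $k<M$, and $-(\Id-P)\sum_{j\ge M}\hat R_j$ for $k=M$. Thus
$$
A^M(z)\sum z^iv_i=\sum z^kb_k,\qquad b_k=P\sum_{i\le k}f_i+(\Id-P)f_k .
$$
Since $\int f\,dm=0$, we have $b_k=0$ for $k\ge M$, and $\|b_k\|\le C(\hat e_k+s_k)$ by (\ref{entry}). So (\ref{zeta}) gives $\sup_k\zeta^k\|b_k\|\le C$.

Moreover $A^M(\zeta z)\to A(z)$ in $\mathcal A$ as $n\to\infty$. For the coefficients with $k\le k_0$ this is dominated convergence, and for the others it is (\ref{zeta}). By Lemma \ref{wiener}, $A^M(\zeta z)$ has a uniformly bounded inverse in $\mathcal A$ for large $n$. Consequently $\|v_i\|\le C\zeta^{-i}$.

{\em Step 2: comparison with the true dynamics.} Put
$$
u_i=L^i(f1_{\{\sigma>i\}})+\sum_{k=0}^{M-1}L^k(v_{i-k}1_{\{\hat\tau>k\}}),
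$$
so that $u_0=f$. Applying $L$ to $u_{i-1}$ and separating the part which lands in $B$, we find
$$
Lu_{i-1}=L^i(f1_{\{\sigma>i\}})+f_i+\sum_{k=1}^M\hat R_kv_{i-k}+\sum_{k=1}^ML^k(v_{i-k}1_{\{\hat\tau>k\}}).
$$
By the definition of $v_i$, this gives $u_i-Lu_{i-1}=(\hat R(1)-L^M)(v_{i-M}1_{\{\hat\tau>M\}})$. The operators $L$ and $\hat R(1)$ are contractions of $L^1$. Therefore
$$
\|L^nf\|_1\le\|u_n\|_1+C\hat r_M\sum_{i\ge0}\|v_i\|\le C\zeta^{-(n-M)}+C\frac{M\hat r_M}\lambda\le Cw_M^2+C\frac{w_n}\lambda=o(w_n).
$$
Since $\Cor_n(\varphi,\psi)=\int(\bar\varphi-\kappa)\,\bar\psi\circ T^nd\mu$, we conclude that
$$
\Cor_n(\varphi,\psi)=\int_{\{\sigma\ge M\}}\bar\varphi\cdot\bar\psi\circ T^n\,d\mu+o(w_n).
$$
In particular $\rho_n=O(w_n)$.

{\em Step 3: entrance times between $M$ and $n$.} For $M\le k\le n$, the integral over $\{\sigma=k\}$ equals $\Cor_{n-k}(\varphi_k,\psi)$, where $\varphi_k=(1_B/h)L^k(\bar\varphi h1_{\{\sigma=k\}})$. By (\ref{entry}) and Step 2, its modulus is at most $C\min(\hat r_M,s_Mw_{n-k})$. For fixed $\eta\in(0,1)$, the sum over these $k$ is thus at most
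$$
C(\eta n+1)\hat r_M+Cns_Mw_{\lfloor\eta n\rfloor}\le C\eta w_n+o(w_n),
$$
because $ns_M\to0$. Letting $\eta\to0$ proves (\ref{formula}).
\end{proof}

{\em Optimal bounds.} Suppose that $h$ is bounded below off $U$. We may then take $B=X\setminus U$, so that $\{\sigma>n\}=\Lambda_n$. For fixed $\varphi$ with $V_p(\varphi)<\infty$, and fixed bounded $\psi$ having limits at the neutral sides, (\ref{formula}) becomes
\begin{equation}\label{local}
\Cor_n(\varphi,\psi)=\sum_{\xi\in K}\bar\varphi(\xi)\,\bar\psi(T^n\xi)\,\mu(\Lambda_n\cap U_\xi)+o(w_n).
\end{equation}
Indeed, if $k$ is large and $x\in\Lambda_{n+k}\cap U_\xi$, then $x$ is close to $\xi$ and $T^nx$ is close to $T^n\xi$. The rest of $\Lambda_n$ has measure at most $kr_n=o(w_n)$. For observables vanishing at the neutral sides, the sum reduces to the term $e_n\int\varphi\,d\mu\int\psi\,d\mu$ of Sarig and Gou\"ezel.

\medskip
{\em Large deviations.} Artuso and Manchein \cite{AM} proposed to read the polynomial rate of mixing from the distribution of finite time Lyapunov exponents. In our class this criterion is exact.

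\begin{proposition}
Let $a>0$ and $0<\chi'<\chi$. The following are equivalent:
\begin{enumerate}
\item[(i)] $e_n=O(n^{-a})$;
\item[(ii)] $\rho_n=O(n^{-a})$ for every $p$;
\item[(iii)] $\sup_{\|\psi\|_\infty\le1}|\Cor_n(\varphi,\psi)|=O(n^{-a})$ for each smooth $\varphi$;
\item[(iv)] $\mu\{|DT^n|\le\exp(n\chi')\}=O(n^{-a})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Melbourne \cite{M} proved that a bounded $\varphi$ satisfying the bound in (iii) has $\mu\{|\sum_{k<n}\bar\varphi\circ T^k|>\eta n\}=O(n^{-a})$ for every $\eta>0$. A smooth $\varphi$ which vanishes on $U$ and has positive mean gives (iii)$\Rightarrow$(i). The function $\min(\log|T'|,N)$ has bounded variation, and its mean exceeds $\chi'$ for large $N$. This gives (ii)$\Rightarrow$(iv). Finally, choose $k$ with $\log|T'|\le\chi'$ on $\Lambda_k$. Then $\Lambda_{n+k}$ lies in the set in (iv), so (iv)$\Rightarrow$(i).
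\end{proof}

\section{Generalizations}

In this section $\inf_Xh>0$; this includes all maps preserving Lebesgue measure. We take $B=X\setminus U$, so that $\hat r=r$ and $\hat e=e$.

A positive sequence $w_n=\mathbb P(W>n)$, where $W$ is a random variable in $\{0,1,\dots\}$, is {\em subexponential} if
\begin{equation}\label{subexp}
\sum_{i\le n}\mathbb P(W=i)\,w_{n-i}\sim w_n .
\end{equation}
Equivalently, $\mathbb P(W+W'>n)\sim2w_n$ for an independent copy $W'$. This implies $w_{n-1}\sim w_n$. The class contains regularly varying, lognormal and stretched exponential tails \cite{FKZ}.

\begin{proposition}\label{sub}
Assume (H1)--(H3) and $\inf_Xh>0$.
\begin{enumerate}
\item[(i)] If $w$ is subexponential and $e_n=O(w_n)$, then $\rho_n=O(w_n)$, (\ref{formula}) holds uniformly, and (\ref{local}) holds.
\item[(ii)] Let $K\ne\emptyset$. Then (\ref{formula}) holds uniformly with error $o(e_n)$ if and only if $e$ is subexponential.
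\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mathcal W$ be the class of sequences $x_n\ge0$ with $x_n=o(w_n)$ and $\sum_{k>n}x_k=O(w_n)$. For $x\in\mathcal W$ we claim that
\begin{equation}\label{conv}
\lim_{j\to\infty}\limsup_{n\to\infty}\frac1{w_n}\sum_{k=j}^nx_kw_{n-k}=0 .
\end{equation}
The terms with $k>n-j$ are $o(w_n)$. In the others write $w_{n-k}=w_n+\sum_{n-k<i\le n}\mathbb P(W=i)$. Their sum is then at most $w_n\sum_{k\ge j}x_k+C\sum_{j<i\le n}\mathbb P(W=i)w_{n-i}$. By (\ref{subexp}) the last sum is asymptotic to $w_jw_n$, which proves the claim. It follows that
\begin{equation}\label{conv2}
\limsup_n\frac1{w_n}\sum_{k\le n}x_ky_{n-k}\le\Big(\sum_kx_k\Big)\limsup_n\frac{y_n}{w_n}\qquad\text{if }0\le y_n=O(w_n).
\end{equation}
Since $jr_n\le e_{n-j}$ for all $j\le n$, we have $r\in\mathcal W$. By Lemma \ref{base}(iii), also $(\|A_k\|)\in\mathcal W$.

Put $f_n=L^n(\bar\varphi h1_{\{\sigma=n\}})$, $v_n=1_BL^n(\bar\varphi h)$ and $t_n=\int_{\Lambda_n}\bar\varphi\,d\mu$. Then $\|f_n\|\le Cr_n$ and $|t_{n-k}-t_n|\le C(e_{n-k}-e_n)$. The latter bound is $o(w_n)$ for fixed $k$, so (\ref{conv}) gives
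\begin{equation}\label{conv3}
\sum_{k\le n}x_k|t_{n-k}-t_n|=o(w_n)\qquad(x\in\mathcal W).
\end{equation}
Decomposing according to the previous visit to $B$ gives $v_n=f_n+\sum_{k=1}^n\hat R_kv_{n-k}$. By (\ref{factor}), this means $\sum_{k\le n}A_kv_{n-k}=-t_nh_B/\mu(B)+(\Id-P)f_n$. Put $\delta_n=v_n+t_nh_B$. Using $A(1)h_B=h_B/\mu(B)$ we obtain
$$
\sum_{k\le n}A_k\delta_{n-k}=(\Id-P)f_n+\sum_{k\le n}(t_{n-k}-t_n)A_kh_B-t_n\sum_{k>n}A_kh_B=o(w_n).
$$

By Lemma \ref{wiener} there is a polynomial $Q$ such that $\Id-QA$ has norm less than one in $\mathcal A$. Let $x_k$ be the norms of the coefficients of $\Id-QA$; then $x\in\mathcal W$ and $\sum x_k<1$. Let $y_n$ be the supremum of $\|\delta_n\|$ over $V_p(\varphi)\le1$, which is finite. From $\delta=QA\delta+(\Id-QA)\delta$ we get
$$
y_n\le o(w_n)+\sum_{k\le n}x_ky_{n-k}.
$$
By (\ref{conv2}), $\sum_{k\le n}x_kw_{n-k}\le\theta w_n$ for large $n$. For such $n$ we have $y_n/w_n\le C+\theta\max_{i\le n}y_i/w_i$, so $y_n/w_n$ is bounded. A second use of (\ref{conv2}) shows that its upper limit is zero.

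Finally, decomposing according to the last visit to $B$,
$$
L^n(\bar\varphi h)=L^n(\bar\varphi h1_{\Lambda_n})+\sum_{k\le n}L^k(v_{n-k}1_{\{\tau>k\}}).
$$
Together with (\ref{kac}), (\ref{conv2}) and (\ref{conv3}), this yields
$$
\|L^n(\bar\varphi h)-L^n(\bar\varphi h1_{\Lambda_n})+t_nh\|_1\le C\sum_{k\le n}r_k\big(y_{n-k}+|t_{n-k}-t_n|\big)+|t_n|e_n=o(w_n).
$$
Integration against $\bar\psi$ gives (\ref{formula}), and (\ref{local}) follows as before.

(ii) Sufficiency is (i). Conversely, assume (\ref{formula}) with error $o(e_n)$, and put $b=\mu(B)\in(0,1)$. Apply it to both sides of $\Cor_n(1_B,1_B\circ T)=\Cor_{n+1}(1_B,1_B)$. We get $b^2e_n-br_{n+1}=b^2e_{n+1}+o(e_n)$. Hence $r_{n+1}=o(e_n)$, and $r_{n-j}=o(e_n)$ for every fixed $j$.

The functions $\varphi_k=h^{-1}L^k(h1_{\{\sigma=k\}})$ vanish off $B$, have mean $r_k$, and satisfy $V_p(\varphi_k)\le Cr_k$. So $\Cor_j(\varphi_k,1_B)=r_ke_j(b+o(1))$ as $j\to\infty$, uniformly in $k$. Splitting $T^{-n}B$ according to the value of $\sigma$ gives $b=\sum_{k\le n}\int\varphi_k\,1_B\circ T^{n-k}d\mu$, that is,
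$$
b\,e_n=\sum_{k\le n}\Cor_{n-k}(\varphi_k,1_B).
$$
The terms with $n-k$ bounded are $O(r_k)=o(e_n)$. Therefore $\sum_{k\le n}r_ke_{n-k}\sim e_n$, which is (\ref{subexp}) for $W=\sigma$.
\end{proof}

{\em Irregular tails.} With no condition on $e_n$, even the order of magnitude of the correlations can be different.

\begin{proposition}
There is a map satisfying (H1)--(H3), with $\mu=m$ and one neutral fixed point, and an interval $\Delta$, such that $\limsup_n|\Cor_n(1_\Delta,1_\Delta)|/e_n=\infty$.
\end{proposition}

\begin{proof}
Put $q_i=1-2^{-i}$. Consider a summable sequence with $x_0=1$ whose ratios $x_{n+1}/x_n$ equal $q_1,1,q_2,1,q_3,\dots$ on consecutive blocks of indices. Let $S=\sum x_n$. Divide $[0,1]$ from right to left into intervals $\Delta_n$ of length $x_n/S$. Divide $\Delta=\Delta_0$ from right to left into pieces of length $(x_n-x_{n+1})/S$. Let $T$ map $\Delta_{n+1}$, and the $n$-th piece if it is not empty, affinely and increasingly onto $\Delta_n$.

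This map preserves $m$. It has one branch on $[0,1]\setminus\Delta$, where $g$ has bounded variation. Each block of ratio $q_i$ gives one affine branch in $\Delta$, with $g=2^{-i}$. The itineraries determine almost every point and form an irreducible, aperiodic, positive recurrent Markov chain. So (H1)--(H3) hold, $K=\{0^+\}$, and $e_n\le S^{-1}\sum_{k>n}x_k$. Writing $x(z)=\sum x_nz^n$, the renewal equation gives
$$
\Cor_n(1_\Delta,1_\Delta)=S^{-1}(u_n-S^{-1}),\qquad\text{where}\quad\sum u_nz^n=\frac1{(1-z)x(z)} .
$$
It suffices to arrange that $|u_{n_i}-S^{-1}|>i\sum_{k>n_i}x_k$ for some $n_2<n_3<\cdots$.

Start from $x_n=q_1^n$. Suppose that $x$ is eventually geometric with ratio $q_{i-1}$ and satisfies the inequalities of index less than $i$. Put $q=q_i$ and take $N$ large. Keep $x_0,\dots,x_N$, set $x_n=x_N$ for $N\le n\le N^2$, and continue with ratio $q$. This does not change $u_0,\dots,u_N$, and the change of $x$ in $\ell^1$ tends to zero as $N\to\infty$. So the earlier inequalities persist. For the new sequence,
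$$
(1-z)x(z)=Q(z)-\frac{x_N(1-q)z^{N^2+1}}{1-qz},
$$
where $Q$ is a polynomial with $|Q(z)|\le2|z|^N$ for $|z|\ge1$. On the circle $|z|=q^{-1/2}$ the second term dominates for large $N$. By Rouch\'e's theorem $x(z)$ has a zero inside this circle, and this zero is a pole of $\sum(u_n-S^{-1})z^n$. Hence $u_n-S^{-1}$ is not $O(q^n)$, and we can choose $n_i$. If the successive changes are small enough, the limit sequence satisfies all the inequalities.
\end{proof}

\section{The maps of Pikovsky and of Grossmann and Horner}

{\em Pikovsky maps.} Let $\Phi:[-1,1]\to[0,1]$ be any increasing convex homeomorphism with $\Phi(x)-\Phi(-x)=x$. Let $T$ be the odd map equal to $\Phi^{-1}$ on $(0,1]$. Its inverse branches are $\Phi(x)$ and $-\Phi(-x)=x-\Phi(x)$, so it preserves $\mu=m/2$. The functions (\ref{pik}) are of this form. Maps of this kind were studied in \cite{BM} under power law assumptions, and the invariance of monotone densities was used there for lower bounds. For this class no condition on the tail is needed.

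\begin{proposition}\label{convex}
Put $c_n=\Phi^n(0)$ and $d_n=1-c_n$. For all $n\ge0$,
$$
\tfrac12d_n\le\sup\{|\Cor_n(\varphi,\psi)|:\ \var(\varphi)\le1,\ \|\psi\|_\infty\le1\}\le d_n ,
$$
the observables being real. If $\Phi'(1^-)=1$, the supremum is asymptotic to $d_n$.
\end{proposition}

\begin{proof}
By the Jordan decomposition, the upper bound reduces to $\int|L^nf|\,d\mu\le d_n\var(f)$ for non-decreasing $f$ of mean zero. We have
$$
Lf(x)=\Phi'(x)f(\Phi(x))+(1-\Phi'(x))f(-\Phi(-x)).
$$
Both values of $f$ increase with $x$, and so does the weight of the larger one. Hence $L^nf$ is non-decreasing. The function $F_n(x)=\int_x^1L^nf\,dm$ is thus concave and vanishes at $\pm1$. It satisfies
$$
F_{n+1}(x)=F_n(\Phi(x))+F_n(-\Phi(-x))-F_n(0).
$$
The function $S_n(x)=F_n(x)+F_n(-x)$ is even and concave, hence maximal at $0$. Therefore
$$
S_{n+1}(x)=S_n(\Phi(x))+S_n(\Phi(-x))-S_n(0)\le S_n(\Phi(x)).
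$$
It follows that
$$
\int|L^nf|\,d\mu=\max F_n\le S_n(0)\le S_0(c_n)=\int_{c_n}^1\big(f(x)-f(-x)\big)\,dx\le d_n\var(f).
$$

For the lower bound take $\varphi=1_{(c_n,1)}$ and $\psi=2\cdot1_{(c_j,1)}-1$. Then $\Cor_n(\varphi,\psi)=d_{n+j}-d_nd_j/2$, which equals $d_n/2$ for $j=0$. We have $d_j\to0$, because $\Phi(x)-x=\Phi(-x)>0$ for $x<1$. If $\Phi'(1^-)=1$, then $d_{n+j}\sim d_n$ for each $j$, and the last assertion follows.
\end{proof}

For $\Phi_\gamma$ we have $d_0=1$ and $d_{n+1}=d_n-d_n^\gamma/(2\gamma)$. By convexity $d_{n+1}^{1-\gamma}-d_n^{1-\gamma}\ge(\gamma-1)/(2\gamma)$, with equality in the limit. This proves (\ref{explicit}) and its asymptotic sharpness. It also shows that $\mu$ is mixing. As $g$ is monotone on each branch, (H1)--(H3) hold, with $K=\{(-1)^+,1^-\}$. For $\varphi$ H\"older and $\psi$ continuous on the circle $[-1,1]/\!\sim$, formula (\ref{local}) gives
$$
\lim_{n\to\infty}n^{\frac1{\gamma-1}}\Cor_n(\varphi,\psi)=\Big(\frac{2\gamma}{\gamma-1}\Big)^{\frac1{\gamma-1}}\bar\varphi(1)\,\bar\psi(1).
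$$

\begin{remark}
The proof of the two inequalities in Proposition \ref{convex} does not use that the same map is applied at each step. They hold for any composition $T_n\circ\cdots\circ T_1$ of maps of this class, with $d_n=1-\Phi_1\circ\cdots\circ\Phi_n(0)$.
\end{remark}

{\em Grossmann--Horner maps.} These are even maps $S$ of $[-1,1]$ with two full convex branches, and with $|S'|>1$ except at $\pm1$. They satisfy $S(x)-x\sim a(1+x)^\gamma$ at $-1$ and $1-S(x)\sim b|x|^\kappa$ at $0$, where $\gamma>1$ and $0<\kappa<1$. Convexity gives (H1) and (H2). Suppose that $\beta=1/(\kappa(\gamma-1))>1$. By \cite[Section 6]{CHMV} there is a mixing invariant probability whose density is bounded below between the two preimages of $0$. Using $h\circ S\ge h/|S'|$ twice, we see that $h$ is bounded below on compact subsets of $(-1,1)$. Here $K=\{(-1)^+,1^-\}$, so (\ref{local}) applies, although $h$ is not bounded below near $1$.

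Both components of $\Lambda_n$ have length asymptotic to $(a(\gamma-1)n)^{-1/(\gamma-1)}$. The set $Y\cap\{\tau>n+1\}$ is the preimage of the component at $1$. Hence that component has measure $r_{n+1}$, and
$$
r_n\sim\big(h(0^-)+h(0^+)\big)\,b^{-1/\kappa}\,(a(\gamma-1)n)^{-\beta}.
$$
In particular $r_{n+1}=o(e_n)$, so only the side $(-1)^+$ contributes to (\ref{local}). For every H\"older $\varphi$ and continuous $\psi$ we obtain
$$
\lim_{n\to\infty}n^{\beta-1}\Cor_n(\varphi,\psi)=\frac{h(0^-)+h(0^+)}{(\beta-1)\,b^{1/\kappa}\,(a(\gamma-1))^{\beta}}\;\bar\varphi(-1)\,\bar\psi(-1).
$$

\end{document}
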